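\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\mL}{\mathfrak{m}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\dist}{\operatorname{dist}}
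\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Analytic torsion for $\theta$-invariant weights]
{Analytic torsion of hyperbolic manifolds for $\theta$-invariant highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{analytic torsion, hyperbolic manifolds, small eigenvalues}
\subjclass{Primary: 58J52, Secondary: 22E40, 20F67}

\begin{abstract}
M\"uller and Pfaff determined the growth of the analytic torsion along rays of
highest weights that are not fixed by the Cartan involution $\theta$, and asked
what happens on the fixed rays. There the spectral gap disappears. We show that
their asymptotic formula still holds after a generic, arbitrarily small unitary
deformation of the flat bundle. Up to finite coverings, this applies to all closed
hyperbolic $3$-manifolds and all $\theta$-invariant weights. It also applies to
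cubulated hyperbolic manifolds of any odd dimension, for the $\theta$-invariant
weights with only one vanishing coordinate.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SO^0(2n+1,1)$, $n\ge1$, let $\Gamma\subset G$ be a torsion free cocompact
lattice and let $X=\Gamma\bs\bH^{2n+1}$. The highest weights of $G$ are the
integer vectors $\lambda=(\lambda_1,\dots,\lambda_{n+1})$ with
$\lambda_1\ge\dots\ge\lambda_n\ge|\lambda_{n+1}|$. The Cartan involution $\theta$
changes the sign of $\lambda_{n+1}$. Write $\tau_\lambda(m)$ for the irreducible
representation with highest weight $m\lambda$. Given such a representation $\tau$
and a unitary representation $\rho$ of $\Gamma$, we equip the flat bundle of
$\tau\otimes\rho$ with the product of the admissible metric of \cite{MtM} and a
parallel metric. If $\zeta_p(s)$ is the zeta function of the Laplacian on
$p$-forms with values in this bundle, the analytic torsion is given by
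\[
\log T_X(\tau\otimes\rho)=\frac12\sum_p(-1)^p\,p\,\zeta_p'(0).
\]

Suppose that $\lambda\ne\lambda_\theta$. Then $\log T_X(\tau_\lambda(m))$ is
asymptotic to the logarithm of the $L^2$-torsion, which is a polynomial in $m$ of
size $m\dim\tau_\lambda(m)$. This was discovered by M\"uller \cite{Mu2} in
dimension three. M\"uller and Pfaff proved it for hyperbolic manifolds in
\cite{MP1} and for all compact locally symmetric manifolds of fundamental rank one
in \cite{MP2}. Bismut, Ma and Zhang \cite{BMZ} obtained a general asymptotic
formula under a non-degeneracy condition, and Bergeron and Venkatesh \cite{BV}
proved the analogous limit formula for towers of coverings with strongly acyclic
coefficients. All these results rest on a spectral gap.

The case $\lambda=\lambda_\theta$ is posed as a problem after Theorem 1.1 of
\cite{MP2}. It is the case in which cohomology can be nonzero, and in dimension
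three it is the case of parallel weight. The spectrum on the universal covering
now reaches zero. The trace formula bounds the number of small eigenvalues on $X$,
but it does not bound their size from below, and a single eigenvalue could cancel
the whole main term. The same obstacle arises for trivial coefficients in the
conjecture of Bergeron and Venkatesh. It is a real one: Kammeyer \cite{Ka} has
recently disproved the general determinant approximation conjecture.

In this paper we remove the obstacle by a generic unitary twist of fixed rank. We
consider the $\theta$-invariant weights with
\begin{equation}\label{weights}
\lambda_1\ge\dots\ge\lambda_n>\lambda_{n+1}=0.
\end{equation}
For $n=1$ these are all the nonzero $\theta$-invariant weights. A group is called
cubulated if it acts properly and cocompactly on a CAT(0) cube complex. The
fundamental group of a closed hyperbolic manifold is cubulated if the dimension is
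three \cite{KM}, \cite{BWi}, and in any dimension if the manifold is arithmetic of
simplest type \cite{BHW}. Our main result is as follows.

\begin{theo}\label{main}
Let $X_0$ be a closed hyperbolic manifold of dimension $2n+1$ with cubulated
fundamental group. There exist a finite covering $X=\Gamma\bs\bH^{2n+1}$ of $X_0$,
an interval $I=[-t_0,t_0]$ with $t_0>0$, a polynomial family of representations
$\rho_t\colon\Gamma\to\GL_N(\C)$, and a set $E\subset I$ of Hausdorff dimension
zero, with the following properties.

\noindent
$\mathrm{(i)}$ The representation $\rho_0$ is trivial, and $\rho_t$ is
unitarizable for every $t\in I$.

\noindent
$\mathrm{(ii)}$ Let $t\in I\setminus E$ and let $\lambda$ satisfy \eqref{weights}.
Then $\tau_\lambda(m)\otimes\rho_t$ is acyclic for all large $m$, and
\begin{equation}\label{asymp}
\log T_X(\tau_\lambda(m)\otimes\rho_t)
=\frac{(-1)^n\pi N\vol(X)}{\vol(S^{2n+1})}\,P_\lambda(m)
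+O\bigl(\dim\tau_\lambda(m)\cdot\log m\bigr)
\end{equation}
as $m\to\infty$. Here $P_\lambda$ is the polynomial \eqref{Plambda}, and there is
$C_\lambda>0$ with
\[
P_\lambda(m)=C_\lambda\, m\dim\tau_\lambda(m)+O(\dim\tau_\lambda(m)).
\]
\end{theo}

The main term in \eqref{asymp} is the logarithm of the $L^2$-torsion. The
covering, the family and the exceptional set do not depend on $\lambda$ or $m$. The
implied constant depends on $t$ and $\lambda$. By inducing $\rho_t$ one gets a
family on $X_0$ itself, whose member at $t=0$ has finite image. By \cite{Mu1},
formula \eqref{asymp} also holds for the Reidemeister torsion.

In dimension three, let $S^m$ be the $m$-th symmetric power of the standard
representation of $\SL(2,\C)$.

\begin{corollary}\label{cor3}
Let $X_0$ be any closed hyperbolic $3$-manifold and let $X$, $\rho_t$, $E$ be as in
Theorem \ref{main}. For $t\in I\setminus E$ we have
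\[
-\log T_X\bigl(S^m\otimes\overline{S^m}\otimes\rho_t\bigr)
=\frac{N\vol(X)}{6\pi}\,(m+1)^3+O(m^2\log m).
\]
\end{corollary}

On average over $t$ the logarithm in the error term can be dropped, and the
estimate is uniform in the manifold. Let $t^{(2)}(\tau)$ denote the logarithm of
the $L^2$-torsion per unit volume.

\begin{theo}\label{mean}
In the situation of Theorem \ref{main}, let $\lambda$ satisfy \eqref{weights}.
There exist $C$ and $m_0$ such that for all $m\ge m_0$ and every finite covering
$X'$ of $X$, the representation $\tau_\lambda(m)\otimes\rho_t$ is acyclic on $X'$
for all but finitely many $t\in I$, and
\[
\int_I\left|\frac{\log T_{X'}(\tau_\lambda(m)\otimes\rho_t)}{N\vol(X')}
-t^{(2)}(\tau_\lambda(m))\right|dt\le C\dim\tau_\lambda(m).
\]
\end{theo}

Thus along every tower of coverings of $X$, the limit formula of \cite{BV} holds
in the mean, up to a relative error $O(1/m)$, for coefficients that are not
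strongly acyclic.

These results do not settle the problem of \cite{MP2} completely. We cannot decide
whether $0\in E$, so the untwisted case remains open. We also do not treat
$\lambda_n=0$ or spaces of higher rank. For generic $t$ the representation $\rho_t$
is not defined over a number field, so we draw no conclusion about integral
cohomology.

Theorems \ref{main} and \ref{mean} are deduced from two propositions. We call a
representation of $\Gamma$ \emph{hyperbolic} if its flat bundle, lifted to the unit
tangent bundle of $X$, carries a smooth Hermitian form, in general indefinite,
whose derivative along the geodesic flow is positive definite.

\begin{prop}\label{deform}
Let $X_0$ be as in Theorem \ref{main}. There exist a finite covering
$X=\Gamma\bs\bH^{2n+1}$ of $X_0$ and a polynomial family
$\rho_z\colon\Gamma\to\GL_N(\C)$, $z\in\C$, such that $\rho_0$ is trivial, $\rho_t$
is unitarizable for real $t$ near $0$, and $\rho_1$ is hyperbolic.
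\end{prop}

For an arbitrary representation $\rho$ of $\Gamma$, let $D_\rho$ be the operator on
forms with values in $\tau\otimes\rho$ which, in local flat trivializations of
$\rho$, equals $(d+d^*)\otimes\Id$. It depends holomorphically on $\rho$, and it is
the usual self-adjoint operator when $\rho$ is unitary.

\begin{prop}\label{gap}
Let $\rho$ be a hyperbolic representation of $\Gamma$ and let $\lambda$ satisfy
\eqref{weights}. There exist $c>0$ and $m_0$ such that for $\tau=\tau_\lambda(m)$,
$m\ge m_0$, and every finite covering of $X$, all eigenvalues $\zeta$ of $D_\rho$
satisfy $|\zeta|\ge c$.
\end{prop}

We now describe the method. Up to a controlled factor, the product of the small
eigenvalues of $D_{\rho_z}$ is the absolute value of a holomorphic function $F(z)$.
It is a determinant of size $O(\dim\tau)$ with bounded entries, so
$\log|F|\le C\dim\tau$ on a fixed disc. Proposition \ref{gap} gives
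$\log|F(1)|\ge-C\dim\tau$. By Jensen's formula and Harnack's inequality the lower
bound spreads to most points of the unitary interval $I$. The loss is of size
$\dim\tau$, whereas the main term is of size $m\dim\tau$. The use of subharmonicity
to keep eigenvalues away from a given energy comes from the theory of random
Schr\"odinger operators, see Bourgain \cite{Bo}. Moving to a complex twist in order
to invert an operator goes back to Thomas \cite{Th}.

For Proposition \ref{deform} we let the hyperplanes of the cube complex act by
reflections in a real hyperbolic space of large dimension. We then pass to the
Clifford algebra and deform the Gram matrix of the reflections to the identity
matrix. Such deformations of reflection groups are due to Tits and Vinberg. Douba,
Fl\'echelles, Weisman and Zhu \cite{DFWZ} used reflection groups to construct
Anosov representations of cubulated hyperbolic groups. We need the Gram matrix to
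be Lorentzian, and we achieve this with positive definite kernels that come from
$\Z/2$-homology coverings of graphs, as in \cite{AGS}.

Proposition \ref{gap} is proved by a positive commutator argument with the Pfaffian
element in the center of the enveloping algebra. It is modelled on the principle
that the high frequency spectrum of a damped wave equation is governed by averages
of the damping along geodesics \cite{Sj}.

The paper is arranged as follows. Section \ref{secprel} fixes notation and collects
elementary facts. In section \ref{secl2} we compare the analytic torsion with the
$L^2$-torsion, up to the small eigenvalues. Propositions \ref{deform} and \ref{gap}
are proved in sections \ref{secdef} and \ref{secgap}. Section \ref{secsmall}
contains the estimate of the small eigenvalues, and section \ref{secproof} the
proofs of the theorems.

\section{Preliminaries}\label{secprel}

Throughout, $\lambda$ satisfies \eqref{weights}, $\tau=\tau_\lambda(m)$ acts on
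$V$, and $X'=\Gamma'\bs\bH^{2n+1}$ is a finite covering of $X$. Constants may
depend on $X$, on $\lambda$ and on the given representation or family of
representations of $\Gamma$. They never depend on $m$ or $X'$.

\subsection{}\label{subrep}
The Lie algebra $\gL$ of $G$ has the basis $L_{0a}=E_{0a}+E_{a0}$ and
$L_{ab}=E_{ab}-E_{ba}$, $1\le a<b\le 2n+1$. The $L_{0a}$ span $\pL$, and the
$L_{ab}$ span the Lie algebra of $K=\SO(2n+1)$. Those with $a\ge2$ span the Lie
algebra $\mL$ of $M=\SO(2n)$. Put $H=L_{01}$ and $a_u=\exp(uH)$. Right translation
by $a_u$ is the geodesic flow on $\Gamma\bs G/M$. The Casimir elements are
\[
\Omega_M=-\sum_{2\le a<b}L_{ab}^2,\qquad
\Omega_K=\Omega_M-\sum_{b\ge2}L_{1b}^2,\qquad
\Omega=\Omega_K+\sum_{a\ge1}L_{0a}^2 .
\]
We identify irreducible representations $\nu$ of $K$ and $\sigma$ of $M$ with their
highest weights in $\Z^n$ for a common maximal torus. Recall that $\sigma$ occurs
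in $\nu$ if and only if $\nu_1\ge\sigma_1\ge\nu_2\ge\dots\ge\nu_n\ge|\sigma_n|$, and
that
\[
\nu(\Omega_K)=\sum_i\nu_i(\nu_i+2n-2i+1),\qquad
\sigma(\Omega_M)=\sum_i\sigma_i(\sigma_i+2n-2i).
\]

Let $\pi_{\sigma,s}$ be the principal series, normalized to be unitary for
$s\in i\R$. Its infinitesimal character is $(x_1,\dots,x_n,s)$, where
$x_j=x_j(\sigma)=\sigma_j+n-j$. The infinitesimal character of $\tau$ is
$(l_1,\dots,l_{n+1})$, where $l_j=m\lambda_j+n+1-j$. In particular $l_{n+1}=0$.
Hence
\begin{equation}\label{casimir}
\tau(\Omega)-\pi_{\sigma,s}(\Omega)=\kappa(\sigma)-s^2,\qquad
\kappa(\sigma):=\sum_{j=1}^n\bigl(l_j^2-x_j(\sigma)^2\bigr).
\end{equation}

The group $G$ has no discrete series. By the Langlands classification
\cite[Theorem 8.54]{Kn}, \cite[Chapter IV]{BW}, every irreducible admissible
representation is either a constituent of some $\pi_{\sigma,s}$ with $\Re s=0$, or
the Langlands quotient of some $\pi_{\sigma,s}$ with $\Re s>0$. In the second case
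it has a $K$-finite matrix coefficient $\psi$ such that $e^{(n-s)u}\psi(a_u)$ has a
nonzero limit as $u\to\infty$.

The Pfaffian $\Pf=\sum\pm L_{a_0b_0}\cdots L_{a_nb_n}$, summed over the partitions
of $\{0,\dots,2n+1\}$ into pairs, is a central element of $U(\gL)$. The factors of
each monomial commute, because they have disjoint indices. Expansion along the
indices $0$ and $1$ gives
\begin{equation}\label{pfaff}
\Pf=H\cdot\Pf_M+\sum_{\substack{a,b\ge2\\a\ne b}}L_{0a}L_{1b}\,q_{ab}.
\end{equation}
Here $\Pf_M$ is the Pfaffian of $\mL$, and $q_{ab}\in U(\mL)$ is, up to sign, the
Pfaffian in the remaining $2n-2$ indices. The element $\Pf_M$ acts on $\sigma$ by
$\pm i^nx_1\cdots x_n$, and $\Pf$ acts on $\pi_{\sigma,s}$ by
$\pm i^nx_1\cdots x_n\,s$.

\subsection{}
Put $\xi=(m\lambda_1+1,\dots,m\lambda_n+1)$, so that $x_j(\xi)=l_j$ and
$\kappa(\xi)=0$. For a highest weight $\sigma$ of $M$ let
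$\sigma'=(\sigma_1,\dots,\sigma_{n-1},|\sigma_n|)$.

\begin{lem}\label{lemweights}
Let $\sigma$ occur in $\Lambda^p\pL^*\otimes V$.

\noindent
$\mathrm{(i)}$ We have $|\sigma'_j-\xi_j|\le\kappa(\sigma)$ for all $j$. If
$\sigma'\ne\xi$, then $\kappa(\sigma)\ge m$.

\noindent
$\mathrm{(ii)}$ The multiplicity of $\sigma$ is at most $C(1+\kappa(\sigma))^C$.

\noindent
$\mathrm{(iii)}$ If $\sigma'=\xi$ and $\nu$ is a $K$-type of
$\Lambda^p\pL^*\otimes V$ containing $\sigma$, then $\nu=\xi$.
\end{lem}

\begin{proof}
The weights of $V$ lie in the convex hull of the Weyl group orbit of $m\lambda$,
and the weights of $\Lambda^p\pL^*$ have coordinates in $\{0,\pm1\}$. Hence every
weight $\eta\in\Z^n$ of $\Lambda^p\pL^*\otimes V$ satisfies
\begin{equation}\label{dominance}
|\eta_1|+\dots+|\eta_k|\le\xi_1+\dots+\xi_k,\qquad k=1,\dots,n.
\end{equation}
In (iii) the branching rule gives $\nu_j\ge\xi_j$ for all $j$, so $\nu=\xi$ by
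\eqref{dominance}.

For (i), the integers $\delta_k=\sum_{j\le k}(\xi_j-\sigma'_j)$ are nonnegative by
\eqref{dominance}. Put $w_j=\xi_j+\sigma_j'+2(n-j)$ for $j\le n$ and $w_{n+1}=0$.
Summation by parts gives
\[
\kappa(\sigma)=\sum_{k=1}^n\delta_k(w_k-w_{k+1}),\qquad
w_k-w_{k+1}\ge1+m(\lambda_k-\lambda_{k+1}).
\]
So $0\le\delta_k\le\kappa(\sigma)$, which proves the first claim. Suppose that
$\sigma'\ne\xi$. Let $j$ be the first index with $\sigma_j'\ne\xi_j$, and let $k$
be the last index with $\lambda_k=\lambda_j$. Then $k\le n$ by \eqref{weights}, and
$\sigma'_i\le\sigma_j'<\xi_j=\xi_i$ for $j\le i\le k$. Thus $\delta_k\ge1$ and
$\kappa(\sigma)\ge m$.

For (ii) it suffices to bound the multiplicity of the weight $\sigma'$. Only
weights $(\eta_1,\dots,\eta_{n+1})$ of $V$ with $|\eta_j-\sigma'_j|\le1$, $j\le n$,
contribute. They satisfy $\sum|\eta_j|\le m\sum\lambda_j$. By (i) they therefore
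lie within distance $C(1+\kappa(\sigma))$ of $m\lambda$. By the
Poincar\'e--Birkhoff--Witt theorem their multiplicities are bounded by a polynomial
in this distance.
\end{proof}

\subsection{}\label{subflat}
Let $\rho\colon\Gamma\to\GL_N(\C)$ be a representation. Let $\cH^\infty$ be the
space of smooth maps $f\colon G\to\C^N$ with $f(\gamma g)=\rho(\gamma)f(g)$ for
$\gamma\in\Gamma'$. The group $G$ acts on it by right translation. The $p$-forms on
$X'$ with values in $\tau\otimes\rho$ are the elements of
$(\cH^\infty\otimes\Lambda^p\pL^*\otimes V)^K$. Kuga's formula \cite[(6.9)]{MtM} is
local, so it gives
\begin{equation}\label{kuga}
D_\rho^2=\tau(\Omega)-\Omega,
\end{equation}
where $\Omega$ acts on $\cH^\infty$.

By a \emph{field of forms} we mean a smooth map $Q$ from $G$ to the Hermitian forms
on $\C^N$ such that $Q(\gamma g)(\rho(\gamma)v,\rho(\gamma)w)=Q(g)(v,w)$ for
$\gamma\in\Gamma$. For $Y\in\gL$, the right derivative $YQ$ is again a field of
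forms. A metric on the flat bundle is a positive definite, right $K$-invariant
field of forms. The representation $\rho$ is hyperbolic if and only if there is a
right $M$-invariant field of forms $Q$ such that $HQ$ is positive definite.

\subsection{}
We shall use a standard fact from function theory.

\begin{lem}\label{jensen}
Let $F$ be holomorphic near the disc $|w-a|\le4r$. Assume that $|F|\le e^B$ on this
disc and that $|F(a)|\ge e^{-B}$. Let $w_1,\dots,w_k$ be the zeros of $F$ in
$|w-a|<2r$, with multiplicity. Then $k\le CB$, and for $|w-a|\le r$ we have
\[
\log|F(w)|=\sum_{j=1}^k\log|w-w_j|+O(B).
\]
The constants depend only on $r$.
\end{lem}

\begin{proof}
Jensen's formula gives $k\log2\le2B$. Divide $F$ by the Blaschke product of the
$w_j$ for the disc of radius $2r$. The quotient $F_1$ has no zeros in that disc and
satisfies $|F_1|\le e^B$ and $|F_1(a)|\ge e^{-B}$. Harnack's inequality for
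$B-\log|F_1|$ gives $\log|F_1|\ge-5B$ on $|w-a|\le r$. On this smaller disc the
$j$-th Blaschke factor is comparable to $|w-w_j|$ in absolute value.
\end{proof}

\section{The $L^2$-torsion and the analytic torsion}\label{secl2}

Let $\widetilde\Delta_p$ be the Laplacian on $p$-forms on $\bH^{2n+1}$ with values
in $\tau$. Let $\mu_p$ be the measure on $[0,\infty)$ for which
$\int\varphi\,d\mu_p$ is the pointwise trace of the kernel of
$\varphi(\widetilde\Delta_p^{1/2})$ on the diagonal. By the Plancherel theorem and
\eqref{casimir}, as in \cite[sections 5 and 6]{MP2},
\begin{equation}\label{planch}
\int\varphi\,d\mu_p=\sum_\sigma[\Lambda^p\pL^*\otimes V:\sigma]
\int_\R\varphi\Bigl(\sqrt{y^2+\kappa(\sigma)}\Bigr)\,p_\sigma(y)\,dy,
\end{equation}
where $p_\sigma(y)=c_n\prod_j(y^2+x_j^2)\prod_{i<j}(x_i^2-x_j^2)$ with a constant
$c_n>0$.

\begin{lem}\label{density}
For all $R\ge0$ we have $\mu_p([0,R])\le C\dim\tau\cdot R(1+R)^C$.
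\end{lem}

\begin{proof}
Only those $\sigma$ with $\kappa(\sigma)\le R^2$ and those $y$ with $|y|\le R$
contribute. By Lemma \ref{lemweights} there are at most $C(1+R)^C$ such $\sigma$,
counted with multiplicity, and they satisfy $\bigl||x_j|-l_j\bigr|\le R^2$. By
Weyl's formula, $\dim\tau$ is a constant times
$\prod_{j\le n}l_j^2\prod_{i<j\le n}(l_i^2-l_j^2)$. Since $l_i-l_j\ge1$ for
$i<j\le n+1$, a comparison of the factors gives
$p_\sigma(y)\le C\dim\tau\,(1+R)^C$.
\end{proof}

Put $k^{(2)}(u)=\sum_p(-1)^pp\int e^{-ux^2}d\mu_p(x)$. By Lemma \ref{density},
\begin{equation}\label{decay}
|k^{(2)}(u)|\le C\dim\tau\cdot u^{-1/2},\qquad u\ge1.
\end{equation}
So the $L^2$-torsion is defined, and its logarithm per unit volume is
\begin{equation}\label{defl2}
t^{(2)}(\tau)=\frac12\frac{d}{ds}\left(\frac1{\Gamma(s)}
\int_0^1u^{s-1}k^{(2)}(u)\,du\right)\bigg|_{s=0}
+\frac12\int_1^\infty k^{(2)}(u)\,\frac{du}u .
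\end{equation}
For $k=1,\dots,n+1$ let $\Pi_k(y)=\prod_{j\ne k}(y^2-l_j^2)/(l_k^2-l_j^2)$, and put
\begin{equation}\label{Plambda}
P_\lambda(m)=\dim\tau\cdot\sum_{k=1}^n\int_0^{l_k}\Pi_k(y)\,dy .
\end{equation}
The next statement is essentially contained in \cite[section 5]{BV} and
\cite[section 6]{MP2}.

\begin{prop}\label{l2}
We have $t^{(2)}(\tau)=(-1)^n\pi P_\lambda(m)/\vol(S^{2n+1})$. The function
$P_\lambda$ is a polynomial, and $P_\lambda(m)=C_\lambda m\dim\tau+O(\dim\tau)$
with $C_\lambda>0$.
\end{prop}

\begin{proof}
The computation of $k^{(2)}$ in the proofs of \cite[Propositions 6.5--6.7]{MP2}
does not use $\lambda\ne\lambda_\theta$. It shows that $k^{(2)}(u)$ is a sum over
$k=1,\dots,n+1$ of multiples of
$e^{-ul_k^2}\int_\R e^{-uy^2}\Pi_k(iy)\,dy$. The terms with $l_k>0$ are evaluated
there and give the stated formula, with $P_\lambda$ a polynomial. The term with
$l_{n+1}=0$ is a finite linear combination of powers $u^{-a}$ with $a>0$. Such a
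power contributes $-1/(2a)+1/(2a)=0$ to \eqref{defl2}.

Following \cite[5.9.1]{BV}, write the sum in \eqref{Plambda} as
$\sum_{k\le n}\int_{l_{k+1}}^{l_k}(\Pi_1+\dots+\Pi_k)\,dy$. The $k$-th integrand is
a polynomial of degree at most $n$ in $y^2$. It equals $1$ at $l_1,\dots,l_k$ and
$0$ at $l_{k+1},\dots,l_{n+1}$. By Rolle's theorem it is monotone on
$[l_{k+1},l_k]$, so it lies between $0$ and $1$ there. For $k=n$ it equals
$1-\prod_{j\le n}(1-y^2/l_j^2)\ge y^2/l_n^2$. Hence
$l_n/3\le P_\lambda(m)/\dim\tau\le l_1$. Since $\lambda_n>0$ and both $P_\lambda$
and $\dim\tau$ are polynomials in $m$, the last claim follows.
\end{proof}

Now we pass to $X'$. Put
\[
\cN=\vol(X')\dim\tau .
\]
For any representation $\rho$ define
\[
S(\rho)=\sum_{|\zeta|<1}\log\frac1{|\zeta|}\in[0,\infty],
\]
where $\zeta$ runs over the eigenvalues of $D_\rho$ on $X'$, counted with algebraic
multiplicity.

\begin{prop}\label{compare}
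Let $\rho$ be a unitary representation of $\Gamma$ of rank $N$.

\noindent
$\mathrm{(i)}$ For $R\ge1$, the operator $D_\rho$ has at most $C\cN R^C$
eigenvalues in $[-R,R]$.

\noindent
$\mathrm{(ii)}$ If $S(\rho)<\infty$, then $\tau\otimes\rho$ is acyclic on $X'$ and
\[
\bigl|\log T_{X'}(\tau\otimes\rho)-N\vol(X')\,t^{(2)}(\tau)\bigr|
\le C\bigl(\cN+S(\rho)\bigr).
\]
The constants depend on $\rho$ only through $N$.
\end{prop}

\begin{proof}
Let $\Delta_p$ be the restriction of $D_\rho^2$ to $p$-forms, and let $r_0$ be the
injectivity radius of $X$. Let $\varphi$ be an even Schwartz function whose Fourier
transform is supported in $(-r_0,r_0)$. The wave equation has unit propagation
speed \cite{CGT}, so
\begin{equation}\label{local}
\Tr\varphi(\Delta_p^{1/2})=N\vol(X')\int\varphi\,d\mu_p .
\end{equation}
Fix such a function with $\varphi\ge0$ and $\varphi\ge1$ on $[-1,1]$. Applying
\eqref{local} to $\varphi(x/R)$ and using Lemma \ref{density}, we obtain (i).

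Let $\chi\in C_c^\infty(-r_0,r_0)$ be even and equal to $1$ near $0$. Put
\[
\psi_u(x)=(4\pi u)^{-1/2}\int_\R(1-\chi(v))\,e^{-v^2/4u}\cos(vx)\,dv .
\]
Then \eqref{local} applies to $e^{-ux^2}-\psi_u(x)$. Integration by parts gives
$|\psi_u(x)|\le C_je^{-c/u}(1+|x|)^{-j}$ for $0<u\le1$ and every $j$. Let
$k(u)=\sum_p(-1)^pp\Tr e^{-u\Delta_p}$. By (i) and Lemma \ref{density},
\[
|k(u)-N\vol(X')k^{(2)}(u)|\le C\cN e^{-c/u},\qquad 0<u\le1.
\]
If $S(\rho)<\infty$, then $D_\rho$ is invertible, and $\log T_{X'}(\tau\otimes\rho)$
is given by \eqref{defl2} with $k$ in place of $k^{(2)}$. The last estimate shows
that the contributions of $u\le1$ to the two torsions differ by $O(\cN)$. The
contribution of $u\ge1$ to the $L^2$-torsion is $O(\cN)$ by \eqref{decay}. Finally,
\[
\int_1^\infty e^{-u\zeta^2}\,\frac{du}u\le e^{-\zeta^2}
+2\max\bigl(0,\log|\zeta|^{-1}\bigr).
\]
Summing over the eigenvalues and using (i), we get
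$\int_1^\infty|k(u)|\,du/u\le C(\cN+S(\rho))$.
\end{proof}

\section{A deformation of the trivial representation}\label{secdef}

In this section we prove Proposition \ref{deform}. We may assume that $X_0$ is
oriented. Let $\Gamma_0=\pi_1(X_0)$ act properly and cocompactly on the CAT(0) cube
complex $Y$. We use the graph metric on the $1$-skeleton of $Y$, which is
$\delta$-hyperbolic for some $\delta>0$. The carrier $N(e)$ of a hyperplane $e$ is
a convex subcomplex. By the distance between two hyperplanes we mean the distance
between their carriers. For every $R$ there are only finitely many orbits of pairs
of hyperplanes at distance at most $R$.

By Agol's theorem \cite{Ag} and \cite[Theorem 1.3]{HW}, every quasiconvex subgroup
of $\Gamma_0$ is separable. This applies to the stabilizers of hyperplanes, and
intersections of separable subgroups are separable. We shall repeatedly use the
following consequence. If a group acts on a set with separable stabilizers, then
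any two distinct points lie in different orbits of some normal subgroup of finite
index.

\subsection{Colors}
Choose a normal subgroup $\Gamma_1\subset\Gamma_0$ of finite index such that
distinct hyperplanes in the same $\Gamma_1$-orbit are at distance greater than
$10\delta$. We call the $\Gamma_1$-orbits of hyperplanes \emph{colors}. Let $r$ be
their number. Hyperplanes of the same color do not cross. Since $\Gamma_0$ is not
virtually free, $Y$ is not a tree, and so $r\ge2$.

For two distinct colors $c,c'$, let $\mathcal F_{cc'}$ be the graph whose vertices
are the hyperplanes of color $c$ or $c'$, and whose edges are the crossing pairs.

\begin{lem}\label{forest}
The graph $\mathcal F_{cc'}$ is a forest. The stabilizer in $\Gamma_1$ of each of
its components is quasiconvex.
\end{lem}

\begin{proof}
Let $e_0,\dots,e_k$ be a path in $\mathcal F_{cc'}$ without backtracking, and let
$y_0\in N(e_0)$ and $y_{k+1}\in N(e_k)$ be vertices. Choose vertices
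$y_i\in N(e_{i-1})\cap N(e_i)$, $1\le i\le k$, that minimize
$\sum_id(y_i,y_{i+1})$. By convexity, the median of $y_{i-1},y_i,y_{i+1}$ also lies
in $N(e_{i-1})\cap N(e_i)$. Minimality therefore gives
\[
d(y_{i-1},y_i)+d(y_i,y_{i+1})=d(y_{i-1},y_{i+1}).
\]
For $1\le i\le k-1$ the hyperplanes $e_{i-1}$ and $e_{i+1}$ are distinct and have
the same color, so $d(y_i,y_{i+1})>10\delta$. Joining consecutive $y_i$ by
geodesics, we obtain a $10\delta$-local geodesic contained in $\bigcup_iN(e_i)$.
By \cite[III.H.1.13]{BH} it is a $(3,2\delta)$-quasigeodesic, and every geodesic
with the same endpoints lies in its $3\delta$-neighborhood.

A cycle in $\mathcal F_{cc'}$, with $y_0=y_{k+1}$, would give a closed path of this
kind of length greater than $10\delta$. This is impossible. Moreover, for every
component $\mathcal T$ the set $\bigcup_{e\in\mathcal T}N(e)$ is quasiconvex. These
sets form a locally finite $\Gamma_1$-invariant family, so each is acted on
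cocompactly by its stabilizer.
\end{proof}

\subsection{A positive semidefinite kernel}
The point of the next lemma is that the value on the diagonal does not depend on
$R$.

\begin{lem}\label{kernel}
For every $R$ there exist a subgroup $\Gamma_2\subset\Gamma_1$ of finite index and
a real positive semidefinite kernel $\cK(e,e')$ on the set of hyperplanes,
depending only on the $\Gamma_2$-orbits of $e$ and $e'$, such that

\noindent
$\mathrm{(a)}$ $\cK(e,e)=2r(r-1)$;

\noindent
$\mathrm{(b)}$ $\cK(e,e')=1$ if $e$ and $e'$ cross;

\noindent
$\mathrm{(c)}$ $\cK(e,e')\le1/2$ if $e$ and $e'$ are disjoint and at distance at
most $R$.
\end{lem}

\begin{proof}
Call a pair as in (c) a near pair. Fix two distinct colors $c,c'$. The stabilizers
in $\Gamma_1$ of the components and of the edges of $\mathcal F_{cc'}$ are
separable, and there are finitely many orbits of near pairs. Hence there is a
normal subgroup $\Lambda\subset\Gamma_1$ of finite index with the following two
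properties, for every near pair $e,e'$ of vertices of $\mathcal F_{cc'}$.
\begin{itemize}
\item If $e$ and $e'$ lie in different components, then these components lie in
different $\Lambda$-orbits.
\item If they lie in the same component, then the edges of the path between them
lie in pairwise different $\Lambda$-orbits.
\end{itemize}

Let $\mathcal A$ be the finite set of $\Lambda$-orbits of edges. Each component
$\mathcal T$ is a tree. So there is a map $q$ from its vertices to
$\F_2^{\mathcal A}$, unique up to an additive constant, whose increment along every
edge is the basis vector given by the orbit of that edge. For
$\gamma\in\Stab_\Lambda(\mathcal T)$ the difference $q\circ\gamma-q$ is constant.
This defines a homomorphism $\Stab_\Lambda(\mathcal T)\to\F_2^{\mathcal A}$. Its
kernel is quasiconvex by Lemma \ref{forest}, hence separable. There are finitely
many $\Lambda$-orbits of components. So there is a normal subgroup
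$\Lambda'\subset\Lambda$ of finite index whose intersection with
$\Stab_\Lambda(\mathcal T)$ lies in this kernel for every $\mathcal T$. We can then
choose $q$ on all of $\mathcal F_{cc'}$ to be $\Lambda'$-invariant.

Put $\eta=1/(2r)$, and let $|\cdot|$ be the Hamming weight on $\F_2^{\mathcal A}$.
Set
\[
\cK_{cc'}(e,e')=\eta^{|q(e)-q(e')|}
\]
if $e$ and $e'$ are vertices of $\mathcal F_{cc'}$ whose components lie in the same
$\Lambda'$-orbit. Set $\cK_{cc'}(e,e')=0$ for all other pairs of hyperplanes. The
kernel $\eta^{|v-v'|}$ on $\F_2^{\mathcal A}$ is a tensor power of a positive
definite $2\times2$ matrix. Hence $\cK_{cc'}$ is positive semidefinite. It depends
only on the $\Lambda'$-orbits of $e$ and $e'$. On $\mathcal F_{cc'}$ it equals $1$
on the diagonal and $\eta$ on the edges. On near pairs it is at most $\eta^2$, by
the choice of $\Lambda$.

Let $\cK=\eta^{-1}\sum\cK_{cc'}$, summed over the unordered pairs of distinct
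colors, and let $\Gamma_2$ be the intersection of the groups $\Lambda'$. At most
$r-1$ terms contribute to any value of $\cK$. Exactly $r-1$ contribute on the
diagonal, and exactly one contributes for a crossing pair. This gives (a), (b)
and (c).
\end{proof}

\subsection{Reflections}
Put $\varepsilon=1/(2r^2)$. Let $R$ be large; it will be fixed in the proof of
Lemma \ref{qi}. Let $\Gamma_2$ and $\cK$ be given by Lemma \ref{kernel}. We call
the $\Gamma_2$-orbit of a hyperplane its \emph{label}. Let $J$ be the finite set of
labels, and regard $\cK$ as a matrix indexed by $J$. The matrix
\[
\varepsilon\cK+\bigl(1+\varepsilon-2r(r-1)\varepsilon\bigr)\Id
\]
is positive definite, so it is the Gram matrix of a basis $(v_i)_{i\in J}$ of
$\R^J$. Give $\R^J\oplus\R$ the Lorentzian form that is negative on the last
summand, and put
\[
n_i=(v_i,\sqrt\varepsilon),\qquad o=(0,1).
\]
These vectors form a basis. They satisfy
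\begin{equation}\label{gram}
\langle n_i,n_i\rangle=1,\qquad \langle n_i,o\rangle=-\sqrt\varepsilon,\qquad
\langle n_i,n_j\rangle=\varepsilon(\cK_{ij}-1)\quad(i\ne j).
\end{equation}
Let $\bH^J$ be the sheet of the hyperboloid through $o$, and let $s_i$ be the
reflection in $n_i^\perp$.

Two hyperplanes that cross have distinct labels $i,j$, and
$\langle n_i,n_j\rangle=0$ by (b). So $s_i$ and $s_j$ commute. Two edge paths in
$Y$ with the same endpoints are related by inserting or deleting backtracks and by
moves across squares. Hence, if an edge path crosses hyperplanes with labels
$i_1,\dots,i_L$, the product $s_{i_1}\cdots s_{i_L}$ depends only on its endpoints.
Fix a base vertex $y_*$. Using paths from $y_*$ to $y$ and from $y_*$ to
$\gamma y_*$, define
\[
\Phi(y)=s_{i_1}\cdots s_{i_L}o,\qquad \varrho(\gamma)=s_{i_1}\cdots s_{i_L},
\]
respectively. Then $\varrho$ is an action of $\Gamma_2$ on $\bH^J$, and $\Phi$ is
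an equivariant map from the vertices of $Y$ to $\bH^J$.

\begin{lem}\label{qi}
If $R$ is large enough, then $\Phi$ is a quasi-isometric embedding.
\end{lem}

\begin{proof}
The images of adjacent vertices are at distance
$\operatorname{arcosh}(1+2\varepsilon)$. Consider a geodesic edge path of length
$L\le R$ from $y$ to $y'$. It crosses distinct hyperplanes $e_1,\dots,e_L$, which
are at distance at most $R$ from each other. By Lemma \ref{kernel} their labels
$i_1,\dots,i_L$ are distinct. By \eqref{gram}, for $j\ne k$ the number
$\langle n_{i_j},n_{i_k}\rangle$ vanishes if $e_j$ and $e_k$ cross, and is at most
$-\varepsilon/2$ otherwise. Applying the reflections one at a time, we find
\[
s_{i_1}\cdots s_{i_L}o=o+2\sum_{j=1}^Lb_jn_{i_j},\qquad
b_j=\sqrt\varepsilon-2\sum_{k>j}\langle n_{i_j},n_{i_k}\rangle\,b_k .
\]
Thus all $b_j$ are positive, and
\[
b_j\ge\sqrt\varepsilon+\varepsilon\sum_{k>j,\ e_k\cap e_j=\emptyset}b_k .
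\]
The relation ``$j<k$ and $e_j\cap e_k=\emptyset$'' is a partial order. Its
antichains consist of pairwise crossing hyperplanes, so they have at most $\dim Y$
elements. By Dilworth's theorem there is a chain of length $\ell\ge L/\dim Y$. By
induction along the chain, the sum of its $b_j$ is at least
$((1+\varepsilon)^\ell-1)/\sqrt\varepsilon$. Hence
\[
\cosh d(\Phi(y),\Phi(y'))=1+2\sqrt\varepsilon\sum_jb_j\ge(1+\varepsilon)^{L/\dim Y}.
\]
So $\Phi$ maps geodesics to $R$-local quasigeodesics, with constants that depend
only on $\varepsilon$ and $\dim Y$. The hyperbolicity constant of $\bH^J$ does not
depend on its dimension. By the local-to-global principle for quasigeodesics
\cite[Chapter 3, Theorem 1.4]{CDP}, there is a value of $R$, depending only on
$\varepsilon$ and $\dim Y$, for which these paths are global quasigeodesics with
uniform constants.
\end{proof}

\subsection{Clifford algebras}
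Let $\mathcal G$ be the Gram matrix of the basis $(n_i)_{i\in J},o$, and put
$\mathcal G(z)=(1-z)\Id+z\mathcal G$. Let $C_z$ be the complex algebra with
generators $u_i(z)$, $i\in J\sqcup\{o\}$, and relations
\[
u_i(z)u_j(z)+u_j(z)u_i(z)=2\mathcal G_{ij}(z).
\]
The ordered square-free monomials form a basis. They identify $C_z$ with $\C^N$,
$N=2^{|J|+1}$, in such a way that left multiplication by $u_i(z)$ is polynomial in
$z$. For every $z$ we have $u_i(z)^2=1$ for $i\in J$, and the generators belonging
to two crossing hyperplanes anticommute.

Let $\Gamma\subset\Gamma_2$ be the subgroup of finite index consisting of those
$\gamma$ for which an edge path from $y_*$ to $\gamma y_*$ crosses every label an
even number of times. For such a path put $w_z=u_{i_1}(z)\cdots u_{i_L}(z)$. Then
$w_0=\pm1$. A change of path multiplies $w_z$ by a sign that is independent of $z$.
Therefore
\[
\rho_z(\gamma):=\text{left multiplication by }w_0w_z\text{ on }C_z
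\]
is well defined. This is a polynomial family of representations of $\Gamma$, and
$\rho_0$ is trivial. For real $t$ near $0$ the matrix $\mathcal G(t)$ is positive
definite. Then $C_t$ has an inner product for which all real unit vectors act
unitarily, and so $\rho_t$ is unitarizable.

It remains to show that $\rho_1$ is hyperbolic. The algebra $C_1$ is the complex
Clifford algebra of $\R^J\oplus\R$. Choose an inner product $(\cdot,\cdot)$ on it
for which $o$ and an orthonormal basis of $\R^J$ act unitarily. Then the vectors of
$\R^J$ are self-adjoint and $o$ is skew-adjoint. In other words, $v^*=-ovo^{-1}$
for every vector $v$. For a vector $p=ao+b$, with $a\in\R$ and $b\in\R^J$, define
\[
h_p(w,w')=(-op\,w,w').
\]
We have $-op=a-ob$, where $ob$ is self-adjoint with square $|b|^2$. So $h_p$ is a
Hermitian form that depends linearly on $p$, and
\begin{equation}\label{hp}
h_p\ge(a-|b|)\,h_o .
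\end{equation}
In particular $h_p$ is positive definite for $p\in\bH^J$. If $g$ is a product of an
even number of spacelike unit vectors, then $g^*=og^{-1}o^{-1}$, and hence
\begin{equation}\label{equiv}
h_{gpg^{-1}}(gw,gw')=h_p(w,w').
\end{equation}
These $g$ act transitively on $\bH^J$. For $\gamma\in\Gamma$ the element $w_0w_1$
is of this form up to sign, and it acts on vectors by $\varrho(\gamma)$.

Choose a smooth $\varrho$-equivariant map $\phi\colon\bH^{2n+1}\to\bH^J$. It is a
quasi-isometric embedding by Lemma \ref{qi}. By \eqref{equiv}, $h(g)=h_{\phi(gK)}$
is a metric on the flat bundle of $\rho_1$. For $T>0$ put
\[
Q(g)=\int_0^T\bigl(h(ga_u)-h(ga_{-u})\bigr)\,du .
\]
This is a right $M$-invariant field of forms, and
\[
HQ(g)=h(ga_T)+h(ga_{-T})-2h(g).
\]
Let $p_0=\phi(gK)$, $p_\pm=\phi(ga_{\pm T}K)$ and $\ell_\pm=d(p_0,p_\pm)$. To
estimate $HQ(g)$ we may assume $p_0=o$, by \eqref{equiv}. Write $p_++p_-=ao+b$.
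Then
\[
a-|b|\ge\frac{a^2-|b|^2}{2a}=\frac{1+\cosh d(p_+,p_-)}{\cosh\ell_++\cosh\ell_-}.
\]
The three points lie in order on a uniform quasigeodesic. By the Morse lemma,
$d(p_+,p_-)\ge\ell_++\ell_--C$, and $\ell_\pm\to\infty$ as $T\to\infty$, uniformly
in $g$. So $a-|b|\ge3$ for large $T$. By \eqref{hp} we get
$h_{p_+}+h_{p_-}\ge3h_{p_0}$, that is, $HQ\ge h$. This proves Proposition
\ref{deform}. \qed

\section{Lower bounds of the spectrum}\label{secgap}

In this section we prove Proposition \ref{gap}. Fix a metric $h$ on the flat bundle
of $\rho$ over $X$, and a right $M$-invariant field of forms $Q$ with $HQ\ge h$.
For any field of forms $Q'$ and $f,f'\in\cH^\infty$ put
\[
B_{Q'}(f,f')=\int_{\Gamma'\bs G}Q'(g)\bigl(f(g),f'(g)\bigr)\,dg,\qquad
\|f\|^2=B_h(f,f).
\]
These forms are linear in the first variable. Since $X$ is compact, we have
$|B_{Q'}(f,f')|\le C\|f\|\,\|f'\|$, with $C$ depending only on $Q'$. Integration by
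parts gives
\begin{equation}\label{parts}
B_{Q'}(Yf,f')+B_{Q'}(f,Yf')=-B_{YQ'}(f,f'),\qquad Y\in\gL .
\end{equation}
Let $\cH$ be the completion of $\cH^\infty$. The group $K$ acts unitarily on $\cH$,
and $a_u$ acts with norm at most $e^{C|u|}$.

Suppose that $\zeta$ is an eigenvalue of $D_\rho$ on $X'$ with $|\zeta|\le1$. We
first produce a suitable vector in $\cH^\infty$.

\begin{lem}\label{vector}
If $m$ is large, there exists $f\in\cH^\infty$ with $\|f\|=1$, of $K$-type $\xi$
and of $M$-type $\xi$, such that
\[
\Pf_Mf=\omega f,\qquad \Pf f=\omega sf,
\]
where $\omega=\pm i^nl_1\cdots l_n$ and $s^2=-\zeta^2$. Moreover,
\begin{equation}\label{apriori}
\|L_{0a}f\|+\|L_{1b}f\|\le C\sqrt m\qquad(a\ge1,\ b\ge2).
\end{equation}
\end{lem}

\begin{proof}
For some $p$, the eigenspace of $D_\rho^2$ on $p$-forms for the eigenvalue $\zeta^2$
is nonzero. It is finite-dimensional by ellipticity. By \eqref{kuga} it is
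preserved by the center of $U(\gL_\C)$, so it contains a joint eigenvector. Taking
components, we obtain an irreducible $K$-subspace $W\subset\cH^\infty$ with the
following properties. Its type $\nu$ occurs in $\Lambda^p\pL^*\otimes V$; here we
use that representations of $K$ are self-dual. The center acts on $W$ by a
character $\chi$, and $\chi(\Omega)=\tau(\Omega)-\zeta^2$.

The $(\gL,K)$-module generated by $W$ is admissible. Let $\pi$ be an irreducible
quotient of it. Then $\pi$ contains $\nu$ and has infinitesimal character $\chi$.
Passing to closures in $\cH$, we realize $\pi$ on a Hilbert space subquotient of
$\cH$. So its $K$-finite matrix coefficients at $a_u$ are $O(e^{C|u|})$. By section
\ref{subrep}, $\pi$ is a subquotient of some $\pi_{\sigma,s}$ with
$0\le\Re s\le C+n$. By Frobenius reciprocity $\sigma$ occurs in $\nu$.

By \eqref{casimir} we have $s^2=\kappa(\sigma)-\zeta^2$. Hence
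$\kappa(\sigma)\le(\Re s)^2+1$ is bounded independently of $m$. For large $m$,
Lemma \ref{lemweights} gives $\sigma'=\xi$ and $\nu=\xi$. So $\kappa(\sigma)=0$ and
$s^2=-\zeta^2$. Let $f\in W$ be a unit vector of $M$-type $\xi$. After replacing
$s$ by $-s$ if necessary, the eigenvalues of $\Pf_M$ and $\Pf$ on $f$ are as
stated.

Since $K$ acts unitarily,
\[
\sum_{b\ge2}\|L_{1b}f\|^2=B_h\bigl((\Omega_K-\Omega_M)f,f\bigr)=\sum_j\xi_j\le Cm .
\]
Since $\kappa(\xi)=0$, the number $\tau(\Omega)$ differs by a constant from the
eigenvalue of $\Omega_M$ on $f$. Hence $-\sum_aL_{0a}^2=\Omega_K-\Omega$ acts on
$f$ by a scalar of size $O(m)$. By \eqref{parts} with $Q'=h$,
\[
\sum_a\|L_{0a}f\|^2\le Cm+C\sum_a\|L_{0a}f\| .
\]
This proves \eqref{apriori}.
\end{proof}

For $Z\in U(\gL)$ put
\[
\beta(Z)=B_Q(Zf,f)+(-1)^nB_Q(f,Zf).
\]
We compute $\beta(\Pf)$ in two ways. Note that $\overline\omega=(-1)^n\omega$. So
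Lemma \ref{vector} gives
\begin{equation}\label{beta1}
\beta(\Pf)=2\omega\,(\Re s)\,B_Q(f,f).
\end{equation}
Next we use \eqref{pfaff}. By \eqref{parts}, its first term contributes
\begin{equation}\label{beta2}
\beta(H\Pf_M)=\omega\bigl(B_Q(Hf,f)+B_Q(f,Hf)\bigr)=-\omega B_{HQ}(f,f).
\end{equation}

Each remaining term has the form $YY'q$ with $Y=L_{0a}$, $Y'=L_{1b}$ and
$q=q_{ab}$. These three elements commute. The element $q$ is a signed sum of
products of $n-1$ commuting elements of $\mL$, and $\mL$ annihilates $Q$. Repeated
use of \eqref{parts} gives
\begin{align*}
(-1)^{n-1}B_Q(YY'qf,f)&=B_Q(YY'f,qf)\\
&=B_Q(f,YY'qf)+B_{Y'Q}(f,qYf)-B_{YQ}(Y'f,qf).
\end{align*}
Therefore
\[
\beta(YY'q)=(-1)^{n-1}\bigl(B_{Y'Q}(f,qYf)-B_{YQ}(Y'f,qf)\bigr).
\]
The vectors $f$ and $Yf$ lie in sums of $K$-types whose highest weights are of size
$O(m)$. On these, $q$ has norm $O(m^{n-1})$. By \eqref{apriori} we obtain
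\begin{equation}\label{beta3}
|\beta(YY'q)|\le Cm^{n-1/2}.
\end{equation}

Now $|\omega|\ge m^n$ by \eqref{weights}. Combining \eqref{beta1}, \eqref{beta2}
and \eqref{beta3} and dividing by $\omega$, we get
\[
1\le B_{HQ}(f,f)\le2\,|\Re s|\,|B_Q(f,f)|+Cm^{-1/2}\le C|\zeta|+Cm^{-1/2}.
\]
For large $m$ this gives $|\zeta|\ge1/(2C)$. All constants depend only on $h$, $Q$
and $\lambda$. This proves Proposition \ref{gap}. \qed

\section{The small eigenvalues}\label{secsmall}

Let $\rho_z$ be the family of Proposition \ref{deform}. We first realize it on a
fixed bundle.

\begin{lem}\label{trivialize}
There is an entire family $\alpha_z$ of smooth $N\times N$ matrix valued $1$-forms
on $X$, with $\alpha_0=0$, such that $d+\alpha_z$ is a flat connection with holonomy
$\rho_z$.
\end{lem}

\begin{proof}
Choose a finite good cover of $X$. The flat bundle of $\rho_z$ has constant
transition matrices $g_{ij}(z)$ that are polynomial in $z$. Choose functions
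$\chi_i$ subordinate to the cover with $\sum\chi_i^2=1$. The block matrix
$e_z=(\chi_i\chi_jg_{ij}(z))$ is an idempotent endomorphism of a trivial bundle.
Its image is identified with the flat bundle of $\rho_z$, holomorphically in $z$.
Let $U_z$ be the solution of the linear equation
$\partial_zU_z=[\partial_ze_z,e_z]U_z$ with $U_0=\Id$. It is entire in $z$ and
smooth on $X$, and $U_ze_0U_z^{-1}=e_z$. Pull the flat connections back by $U_z$ to
the image of $e_0$, which is the trivial flat bundle.
\end{proof}

\begin{prop}\label{small}
Let $m\ge m_0$, with $m_0$ given by Proposition \ref{gap} for $\rho_1$, and let $X'$
be a finite covering of $X$. There exist points $z_1,\dots,z_k$ with $|z_j|<5$ and
$k\le C\cN$, such that
\[
S(\rho_z)\le C\cN+\sum_{j=1}^k\log\frac1{|z-z_j|}\qquad\text{for }|z|\le1.
\]
\end{prop}

\begin{proof}
By Lemma \ref{trivialize}, all the operators $D_z:=D_{\rho_z}$ act on the same
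Hilbert space of forms on $X'$, and
\[
D_z=D_0+c(\alpha_z),
\]
where $c$ denotes exterior minus interior multiplication. The operator $D_0$ is
self-adjoint. There is a constant $b$, independent of $m$ and $X'$, such that
$\|c(\alpha_z)\|\le b$ for $|z-1|\le9$.

Put $R=12(b+1)$. Let $\mathsf P$ be the spectral projection of $D_0$ for $[-R,R]$.
Its rank is at most $C\cN$ by Proposition \ref{compare}(i). Write $D_0=A+\Theta$
with
\[
A=D_0(1-\mathsf P)+R\,\mathsf P,\qquad \Theta=(D_0-R)\mathsf P .
\]
Then $\|A^{-1}\|\le1/R$ and $\|\Theta\|\le2R$. For $|z-1|\le9$ and
$|\zeta|\le5(b+1)$, the operator $A+c(\alpha_z)-\zeta$ has an inverse of norm at
most $2/R$. So
\[
F(z,\zeta)=\det\bigl(1+\Theta\,(A+c(\alpha_z)-\zeta)^{-1}\bigr)
\]
is holomorphic near this region and satisfies
\begin{equation}\label{upper}
|F(z,\zeta)|\le5^{\operatorname{rank}\mathsf P}\le e^{C\cN}.
\end{equation}
By the Weinstein--Aronszajn formula \cite[Chapter IV, \S6]{Kato}, the zeros of
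$F(z,\cdot)$ are the eigenvalues of $D_z$, with their algebraic multiplicities.

At $\zeta_0=i(b+1)$ we have $\|(D_z-\zeta_0)^{-1}\|\le1$. Hence
\[
|F(z,\zeta_0)|^{-1}=\bigl|\det\bigl(1-\Theta(D_z-\zeta_0)^{-1}\bigr)\bigr|
\le(1+2R)^{\operatorname{rank}\mathsf P}\le e^{C\cN}.
\]
Apply Lemma \ref{jensen} to $F(z,\cdot)$, with $a=\zeta_0$ and $r=b+1$. The disc of
radius $2r$ about $\zeta_0$ contains the open unit disc. We conclude that $D_z$ has
at most $C\cN$ eigenvalues with $|\zeta|<1$, and that
\begin{equation}\label{SF}
S(\rho_z)=-\log|F(z,0)|+O(\cN),\qquad|z-1|\le9.
\end{equation}

The representation $\rho_1$ is hyperbolic. So Proposition \ref{gap} gives
$S(\rho_1)\le C\cN$, and \eqref{SF} gives $|F(1,0)|\ge e^{-C\cN}$. In view of
\eqref{upper} we can now apply Lemma \ref{jensen} to $F(\cdot,0)$, with $a=1$ and
$r=2$. Together with \eqref{SF} this proves the proposition.
\end{proof}

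\section{Proof of the main results}\label{secproof}

Let $X$ and $\rho_z$ be given by Proposition \ref{deform}. Choose
$I=[-t_0,t_0]\subset[-1,1]$ such that $\rho_t$ is unitarizable for all $t\in I$.
Then part (i) of Theorem \ref{main} holds.

Let $m\ge m_0$, let $X'$ be a finite covering of $X$, and let $z_1,\dots,z_k$ be
the points of Proposition \ref{small}. Let $t\in I$ be different from all $z_j$. By
Propositions \ref{compare} and \ref{small}, the representation $\tau\otimes\rho_t$
is acyclic on $X'$, and
\begin{equation}\label{final}
\bigl|\log T_{X'}(\tau\otimes\rho_t)-N\vol(X')\,t^{(2)}(\tau)\bigr|
\le C\cN+C\sum_{j=1}^k\bigl|\log|t-z_j|\bigr| .
\end{equation}
The integral of $\bigl|\log|t-z_j|\bigr|$ over $I$ is bounded uniformly for
$|z_j|<5$, and $k\le C\cN$. Integrating \eqref{final} proves Theorem \ref{mean}.

Now take $X'=X$, and let $Z_m$ be the set of the points $z_j$ for the weight
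$m\lambda$. It has at most $C\dim\tau_\lambda(m)\le Cm^{n(n+1)}$ elements. For a
positive integer $a$ let
\[
E_{\lambda,a}=\{t\in I\colon\dist(t,Z_m)<m^{-a}\text{ for infinitely many }m\}.
\]
For every $m_1$, this set is covered by the intervals of radius $m^{-a}$ around the
real parts of the points of $Z_m$, $m\ge m_1$. The series $\sum_mm^{n(n+1)-a\beta}$
converges for $\beta>(n^2+n+1)/a$. So $E_{\lambda,a}$ has Hausdorff dimension at
most $(n^2+n+1)/a$. Therefore the countable union
\[
E=\bigcup_\lambda\ \bigcap_{a\ge1}E_{\lambda,a}
\]
has Hausdorff dimension zero.

Let $t\in I\setminus E$ and let $\lambda$ satisfy \eqref{weights}. There is an $a$
such that $\dist(t,Z_m)\ge m^{-a}$ for all large $m$. For these $m$ the
representation $\tau_\lambda(m)\otimes\rho_t$ is acyclic, and the right hand side
of \eqref{final} is $O(\dim\tau_\lambda(m)\cdot\log m)$. Together with Proposition
\ref{l2} this proves part (ii) of Theorem \ref{main}.

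Finally let $n=1$ and $\lambda=(1,0)$. Then
$\tau_\lambda(m)=S^m\otimes\overline{S^m}$ has dimension $(m+1)^2$, and we have
$l_1=m+1$ and $\Pi_1(y)=y^2/l_1^2$. Hence $P_\lambda(m)=(m+1)^3/3$. Since
$\vol(S^3)=2\pi^2$ and closed hyperbolic $3$-manifold groups are cubulated,
Corollary \ref{cor3} follows. \qed

\end{document}
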